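\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\e}{\mathrm{e}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Yreg}{Y^{\mathrm{reg}}}
\newcommand{\up}[2]{{}^{#1}{#2}}
\newcommand{\Tits}[5]{{}^{#2}\mathsf{#1}_{#3, #4}^{#5}}

\title{Squares of Weyl elements for arbitrary roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronetsky proved that in an isotropic reductive group over a commutative ring the Weyl elements of a non-ultrashort root \(\alpha\) have square \(\alpha^\vee(-1)\). We find the squares for ultrashort roots as well, and we determine when they are equal to \(\alpha^\vee(-1)\). We also prove a square formula for all abstract root graded groups of rank at least two.
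\end{abstract}

\section{Introduction}

Let \(\Phi\) be an irreducible crystallographic root system, where the type \(\mathsf{BC}_\ell\) is allowed. A root \(\alpha\) is \textit{ultrashort} if \(2\alpha \in \Phi\), and \textit{long} if it has maximal length. We write \(\langle \beta, \alpha^\vee \rangle = 2 (\alpha \cdot \beta) / (\alpha \cdot \alpha)\) and denote the reflection in \(\alpha\) by \(s_\alpha\).

Given subgroups \(U_\alpha\), \(\alpha \in \Phi\), of a group \(G\), an \textit{\(\alpha\)-Weyl element} is a product \(w = g_1 g_2 g_3\) with \(g_1, g_3 \in U_\alpha\) and \(g_2 \in U_{-\alpha}\) that conjugates each \(U_\beta\) onto \(U_{s_\alpha(\beta)}\). As in \cite{vor}, these subgroups form a \textit{\(\Phi\)-grading} if
\begin{itemize}
\item \(U_{2\alpha} \leq U_\alpha\) for ultrashort \(\alpha\);
\item unless \(\alpha\) and \(\beta\) are antiparallel, \([U_\alpha, U_\beta]\) lies in the subgroup generated by the \(U_{i\alpha + j\beta}\) with positive integers \(i\), \(j\);
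\item the product map of the subgroups \(U_\alpha\), taken in any order over the indivisible roots of any positive system, is injective;
\item every root has a Weyl element.
\end{itemize}
The main examples are point groups of isotropic reductive group schemes over a commutative ring \(K\).

Gvozdevsky \cite{gvozdevsky} asked whether such reductive groups satisfy the \textit{square formula}. Voronetsky \cite[theorem 6]{vor} proved that they do: if \(\alpha\) is not ultrashort, then
\begin{equation} \label{old}
w^2 = \alpha^\vee(-1)
\end{equation}
for every \(\alpha\)-Weyl element \(w\), with the exception of adjoint groups of absolute type \(\mathsf{A}_1\). He also showed by a calculation in \(\mathrm{SL}_3\) that \eqref{old} is false for ultrashort roots.

We treat the ultrashort roots, for all Tits indices and all rings. Let \(w = u g_2 g_3\) be a Weyl element of an ultrashort root \(\alpha\). We attach to \(u\) a monic polynomial \(\chi_u \in K[X]\) of degree \(2r\), where \(r\) depends only on the Tits index and \(r \leq 2\) for exceptional groups. By our main theorem \ref{squares}, the coroot \((2\alpha)^\vee\) extends canonically from \(K^*\) to a homomorphism \(\varphi_u\) on the unit group of \(K[X] / (\chi_u)\), and
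\[
w^2 = \varphi_u(X).
\]
For \(u \in U_{2\alpha}(K)\) this homomorphism factors through \(X \mapsto -1\), which gives \eqref{old} for the root \(2\alpha\). If \(\chi_u\) is separable, then fppf locally
\[
\chi_u = \prod_{i = 1}^r (X - t_i)(X - t_i^{-1}),
\qquad
w^2 = \prod_{i = 1}^r a_i^\vee(t_i)\, b_i^\vee(t_i^{-1})
\]
for explicit absolute roots \(a_i\), \(b_i\). Over an algebraically closed field the same expression gives the semisimple part of \(w^2\) for every \(u\). Theorem \ref{criterion} then shows how far \eqref{old} itself extends. Together with \cite{vor} it says that for \textit{every} root of a simply connected group over any ring
\[
w^2 = \alpha^\vee(-1)
\quad \Longleftrightarrow \quad
u^{-1} = u \cdot (-1).
\]
Here the dot is the action of scalars on \(U_\alpha\), so the right hand side is automatic if \(\alpha\) is not ultrashort. For ultrashort roots we also list the isogeny types where this equivalence fails.

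Finally, we drop the assumption that the group is algebraic. Wiedemann \cite[propositions 5.4.15, 7.6.15, 9.5.13, 10.5.5]{wiedemann} found the action of \(w^2\) on root subgroups of abstract \(\Phi\)-graded groups for simply laced \(\Phi\) and in rank at least \(3\), and he has partial results in rank \(2\) \cite[\S 7.5, \S 9.4]{wiedemann}. Theorem \ref{abstract} covers every rank \(\geq 2\), including \(\mathsf{B}_2\), \(\mathsf{BC}_2\), and \(\mathsf{G}_2\).

Weyl elements of ultrashort roots have been studied over fields as the \(\mu\)-maps of Moufang sets, see \cite{bds, muh-wei} for formulae in terms of structurable and quadrangular algebras, and also \cite{smet}. The relation between involutive \(\mu\)-maps and the structure of root groups is a familiar theme there \cite{dst}. Our method is different. We reduce everything to a product of copies of \(\mathrm{SL}_3\) (theorem \ref{reduction}). This is an algebraic relative of Helgason's \(\mathrm{SU}(2, 1)\)-reduction \cite[IX, \S 3]{helgason}, and the passage to fixed points of a torus follows the idea of Luna and Richardson \cite{luna-rich}. In \(\mathrm{SL}_3\) the parameter \(t_i\) is essentially the triple ratio of three flags \cite{fock-gon}. The homomorphism \(\varphi_u\) is modelled on the regular centralizers of \cite[\S 2.1]{ngo}, and its construction by symmetric functions on that of generalized Jacobians \cite{serre}.

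\section{Isotropic reductive groups}

Take a Chevalley--Demazure group scheme with an irreducible root system \(\widetilde{\Phi}\), any weight lattice, and the maximal torus \(\widetilde{T}\). An irreducible Tits index \cite[table II]{tits} gives a map \(\rho \colon \widetilde{\Phi} \to \Phi \sqcup \{0\}\). Let \(L\) be generated by \(\widetilde{T}\) and the root subgroups for \(\rho^{-1}(0)\), and let \(U_\alpha\) be generated by the root subgroups for \(\rho^{-1}\{\alpha, 2\alpha\}\). We call this structure the \textit{split model}. Following \cite[\S 2]{vor}, an \textit{isotropic reductive group scheme} \((G, L, U_\alpha)\) over a unital commutative ring \(K\) is an fppf form of a split model. A \textit{splitting} is an isomorphism with the model.

We use the following facts from \cite[theorems 1 and 5, lemma 5]{vor}. The group scheme \(L\) is the centralizer of a canonical split torus \(T\) with root system \(\Phi\). There are coroots \(\alpha^\vee \colon \Gm \to T \cap \langle U_\alpha, U_{-\alpha} \rangle\) with the usual pairings with roots. If the absolute type is not \(\mathsf{A}_1\), then \(\alpha\)-Weyl elements exist locally, and each of them normalizes \(T\) and acts on it by \(s_\alpha\).

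Until section \ref{sec-abstract} the root system \(\Phi\) has type \(\mathsf{BC}_\ell\), \(\ell \geq 1\), and \(\alpha\) is a fixed ultrashort root. Put
\[
U = U_\alpha, \quad
U^- = U_{-\alpha}, \quad
Z = U_{2\alpha}, \quad
M = \langle L, U, U^- \rangle, \quad
\lambda = (2\alpha)^\vee.
\]
Thus \(M\) is reductive with opposite parabolic subgroups \(LU\) and \(LU^-\). Since \(\alpha^\vee = 2\lambda\), we have \(\alpha^\vee(-1) = 1\). Conjugation by \(\lambda(p)\) extends to an action \(u \mapsto u \cdot p\) of the multiplicative monoid of all scalars on \(U\). The subgroup \(Z\) is a vector group central in \(U\), and we write its scalar multiplication as \(z \mapsto z^q\). For \(u \in U\) and scalars \(p\), \(q\) let
\[
\tau(u) = u\, (u \cdot (-1)) \in Z,
\qquad
u_{p, q} = (u \cdot p)\, \tau(u)^q.
\]
These operations commute with conjugation by \(L\), and \(u_{-1, -1} = u^{-1}\).

The elements of \(M\) that normalize \(T\) and act on it by \(s_\alpha\) form an \(L\)-torsor \(L'\). The product map \(U^- \times L' \times U^- \to M\) is an open embedding, because locally its image is a translate of the big cell. Let
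\[
U^* = U \cap U^- L' U^-,
\]
and let \(\mu \colon U^* \to L'\) be the projection to the middle factor. If \(w = u g_2 g_3\) is an \(\alpha\)-Weyl element, then \(w = \up{w}{g_3}\, u\, g_2\), so \(u \in U^*(K)\) and \(w = \mu(u)\). Conversely, if \(w = \mu(u) = v u v'\) with \(v, v' \in U^-(K)\), then \(w = u v' (w^{-1} v w)\) is an \(\alpha\)-Weyl element. So we have to find \(\mu(u)^2\) for \(u \in U^*(K)\). For \(l \in L\) we have
\begin{equation} \label{mu}
\mu(u^{-1}) = \mu(u)^{-1},
\qquad
\mu(\up{l}{u}) = \up{l}{\mu(u)},
\qquad
\mu(u \cdot (-1)) = \mu(u).
\end{equation}
The last identity holds because \(L'\) inverts \(\lambda\) and hence commutes with \(\lambda(-1)\).

\section{Subgroups of type \texorpdfstring{\(r \mathsf{A}_2\)}{rA2}}

In this section and the next one \(G\) is the split model over \(\ZZ\). Let \(\Psi_j = \rho^{-1}(j\alpha)\) for \(|j| \leq 2\). The union of these sets is the root system of \(M\), and \(\lambda\) takes the value \(j\) on \(\Psi_j\). The list of Tits indices is needed only in the first two lemmas. Simple roots are numbered as in \cite{bourbaki}.

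\begin{lemma} \label{frame}
There is a subsystem \(\Sigma \subseteq \widetilde{\Phi}\) of type \(r \mathsf{A}_2\) with all roots of the same length such that \(\mathbb{R} \Sigma \cap \widetilde{\Phi} = \Sigma\), the components of \(\Sigma\) have bases \(\{a_i, b_i\} \subseteq \Psi_1\), and
\[
\lambda = c_1^\vee + \ldots + c_r^\vee,
\quad \text{where } c_i = a_i + b_i.
\]
\end{lemma}
\begin{proof}
The classical indices of relative type \(\mathsf{BC}_\ell\) are in table \ref{classical}. In the usual coordinates \(\rho\) sends \(d\) basis vectors \(\f_1, \ldots, \f_d\) to \(\alpha\). In type \(\mathsf{A}\) it also sends \(d\) basis vectors \(\f'_1, \ldots, \f'_d\) to \(-\alpha\). The cocharacter \(\lambda\) vanishes on the other basis vectors. Let \(\oo_1, \oo_2, \ldots\) be the basis vectors sent to zero by \(\rho\). Their number is \(n + 1 - 2 \ell d\) in type \(\mathsf{A}\) and \(n - \ell d\) otherwise, so it is a positive multiple of the number \(r\) in the table. The roots \(a_i\), \(b_i\) from the table therefore exist, and they have the required properties.

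\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Tits index & restrictions & \(r\) & \(a_i\) & \(b_i\)
\\ \hline \hline
\(\Tits{A}{2}{n}{\ell}{(d)}\)
& \(d \mid n + 1\), \(2 \ell d \leq n\)
& \(d\) & \(\f_i - \oo_i\) & \(\oo_i - \f'_i\)
\\ \hline
\(\Tits{C}{}{n}{\ell}{(d)}\), \(\Tits{D}{1}{n}{\ell}{(d)}\), \(\Tits{D}{2}{n}{\ell}{(d)}\)
& \(2 \mid d \mid 2n\), \(\ell d < n\)
& \(d / 2\) & \(\f_i - \oo_i\) & \(\oo_i + \f_{r + i}\)
\\ \hline
\end{tabular}
\caption{The subsystem \(\Sigma\) for classical indices. Only the restrictions that we use are shown.}
\label{classical}
\end{table}

For the indices
\[
\Tits{D}{3}{4}{1}{9},\
\Tits{D}{6}{4}{1}{9},\
\Tits{E}{2}{6}{1}{35},\
\Tits{E}{}{7}{1}{66},\
\Tits{E}{}{8}{1}{133},\
\Tits{E}{2}{6}{2}{16'},\
\Tits{E}{}{7}{2}{31},\
\Tits{E}{}{8}{2}{66}
\]
the vertex adjacent to the affine one is circled. Hence the long roots of \(\Phi\) have multiplicity one, \(\Psi_2 = \{c_1\}\), and \(\lambda = c_1^\vee\). Take \(r = 1\), any \(a_1 \in \Psi_1\), and \(b_1 = c_1 - a_1\). The plane of these roots meets \(\widetilde{\Phi}\) in \(\mathsf{A}_2\), since \(\widetilde{\Phi}\) is simply laced.

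The remaining indices have rank one, and after a change of signs \(\alpha\) is positive. For \(\Tits{F}{}{4}{1}{21}\) we have \(\lambda = \e_1^\vee\). Take \(r = 1\) and \(a_1, b_1 = \frac{1}{2} (\e_1 \pm (\e_2 + \e_3 + \e_4))\). For \(\Tits{E}{2}{6}{1}{29}\), \(\Tits{E}{}{7}{1}{48}\), \(\Tits{E}{}{8}{1}{91}\) the cocharacter \(\lambda\) is respectively \(\omega_1 + \omega_6\), \(\omega_6\), \(\omega_1\) in terms of fundamental coweights. In each case it equals \(c_1^\vee + c_2^\vee\), where \(c_1\) is the highest root and \(c_2\) is the highest root of the subsystem orthogonal to \(c_1\). That subsystem is irreducible, so the Weyl group is transitive on ordered pairs of orthogonal roots. Thus we can take for \(\Sigma\) a conjugate of the subsystem generated by the simple roots \(1, 3, 5, 6\).
\end{proof}

Fix \(\Sigma\) as in this proof. The roots \(a_i\), \(b_i\) are a part of some basis of \(\widetilde{\Phi}\) \cite[VI, \S 1, proposition 24]{bourbaki}. Let
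\[
\iota \colon H = \mathbb{SL}_3^r \to M
\]
be the corresponding homomorphism. It sends \(\diag(s, s' / s, 1 / s')\) in the \(i\)-th factor to \(a_i^\vee(s)\, b_i^\vee(s')\).

\begin{lemma} \label{embedding}
The homomorphism \(\iota\) is a closed embedding, unless the Tits index is \(\Tits{A}{2}{3d - 1}{1}{(d)}\) or \(\Tits{E}{2}{6}{1}{29}\) and the order of the fundamental group of \(G\) is divisible by \(3\). In these cases its kernel is \(\mu_3\).
\end{lemma}
\begin{proof}
The kernel lies in the center \(\mu_3^r\) of \(H\), and all absolute roots vanish on it. Outside the two listed indices the roots generate the character group of \(\mu_3^r\). Namely, in type \(\mathsf{A}\) with \(n + 1 > 3d\) use the roots \(\f_i - \e\), where \(\e\) is a basis vector not involved in \(\Sigma\). In types \(\mathsf{C}\) and \(\mathsf{D}\) use \(\f_i + \oo_i\). In the exceptional cases with \(r = 1\) use a simple root adjacent to \(\{a_1, b_1\}\). For \(\Tits{E}{}{7}{1}{48}\) and \(\Tits{E}{}{8}{1}{91}\) use the simple roots \(4\) and \(7\), in the basis where \(\Sigma\) is generated by the roots \(1, 3, 5, 6\).

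For the two listed indices the common kernel of the roots on \(\mu_3^r\) is \(\mu_3\). If \(G\) is simply connected, then \(\iota\) is a closed embedding, as \(a_i^\vee\), \(b_i^\vee\) are a part of a basis of the cocharacter lattice. It maps this \(\mu_3\) onto the subgroup of order \(3\) of the center \(\mu_{3d}\) or \(\mu_3\). The claim follows.
\end{proof}

Let \(S \leq \widetilde{T}\) be the largest subtorus on which \(\Sigma\) vanishes. It centralizes \(\iota(H)\), and no other roots vanish on it. Hence the fixed subscheme \(Y = U^S\) consists of the elements
\[
u = \iota\bigl( [x_i, y_i, z_i] \bigr)_{i = 1}^r,
\qquad
[x, y, z] = \Bigl( \begin{smallmatrix} 1 & x & y \\ 0 & 1 & z \\ 0 & 0 & 1 \end{smallmatrix} \Bigr).
\]
We calculate in one factor, omitting \(\iota\) and \(i\). Put \(\bar{y} = xz - y\). Then \(u \cdot p = [px, p^2 y, pz]\) and \(\tau(u) = [0, y - \bar{y}, 0]\), so the passage from \(u\) to \(u_{p, q}\) replaces
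\begin{equation} \label{pencil}
y \text{ by } p^2 y + q (y - \bar{y})
\quad \text{and} \quad
\bar{y} \text{ by } p^2 \bar{y} + q (\bar{y} - y).
\end{equation}
Tuples of antidiagonal matrices map to \(L'\), because \(\prod_i s_{c_i}\) acts on \(T\) as \(s_\alpha\) by lemma \ref{frame}. The upper right corner minors of \(u\) are \(y\) and \(\bar{y}\). If they are invertible in all factors, then Gauss elimination gives \(u \in U^*\) and, as in the example after \cite[theorem 6]{vor},
\begin{equation} \label{sl3}
\mu(u) = \begin{pmatrix} 0 & 0 & y \\ 0 & -\bar{y} / y & 0 \\ 1 / \bar{y} & 0 & 0 \end{pmatrix},
\qquad
\mu(u)^2 = \diag(t, t^{-2}, t),
\qquad
t = y / \bar{y}.
\end{equation}
Let \(w_0 \in L'(\ZZ)\) be the value of \(\mu\) at the element with all factors \([0, 1, 0]\).

The weight \(\varpi = c_1 + \ldots + c_r\) is a positive multiple of \(\lambda\) under the identification given by the inner product. So it is orthogonal to \(\Psi_0\) and extends to a character of \(L\). Conjugation by \(w_0\) inverts this character.

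\begin{lemma} \label{norm}
There is \(N \in \ZZ[U]\) such that \(U^*\) is the locus where \(N\) is invertible, \(N(u) = \varpi(\mu(u) w_0)\) on \(U^*\), and \(N(\up{l}{u}) = \varpi(l)^2 N(u)\) for \(l \in L\). On \(Y\) it equals \(\prod_i (-y_i \bar{y}_i)\).
\end{lemma}
\begin{proof}
Take opposite Borel subgroups \(B \leq LU\) and \(B^- \leq LU^-\) of \(M\) containing \(\widetilde{T}\). Let \(e\) be the highest vector in the Weyl module of \(M\) with highest weight \(\varpi\), and let \(\Delta(g)\) be the coefficient of \(e\) in \(ge\). Then \(\Delta(v l u) = \varpi(l)\) on \(U^- L U\). In a geometric fiber \(\Delta\) vanishes on the cell \(B^- s B\) unless the element \(s\) of the Weyl group fixes \(\varpi\), that is, unless \(s\) lies in the Weyl group of \(L\). Therefore \(\Delta\) is invertible exactly on \(U^- L U\). The function \(N(u) = \Delta(u w_0)\) has the first three properties. The last one holds on a dense open subscheme of \(Y\) by \eqref{sl3}, hence on all of \(Y\).
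\end{proof}

Thus \(Y^* = Y \cap U^*\) is the locus where all \(y_i\), \(\bar{y}_i\) are invertible, and \(t_i = y_i / \bar{y}_i\) are units on it. They take all possible values, as the section
\[
j \colon \Gm^r \to Y^*,
\quad
(t_i)_i \mapsto \iota\bigl( [1, t_i, 1 + t_i] \bigr)_i
\]
shows.

Call an \(H\)-module \textit{basic} if it is the standard module of one factor or its dual. We use the basis \(e_1, e_2, e_3\) in the first case. In the second case we give these names to \(e_3^*, -e_2^*, e_1^*\). Then \([x, y, z]\) acts on the dual module by the matrix \([z, \bar{y}, x]\), so duality interchanges \(y\) with \(\bar{y}\) and inverts \(t\). In both cases \(e_1, e_2, e_3\) have degrees \(1, 0, -1\) with respect to \(\lambda\).

\begin{lemma} \label{modules}
Let \(\eta\) be a non-zero weight of \(S\) on the Lie algebra \(\mathfrak{m}\) of \(M\). As an \(H\)-module over \(\ZZ\), the weight space \(\mathfrak{m}^\eta\) is trivial, or basic, or the tensor product \(E \otimes E'\) of basic modules of distinct factors, or the module of symmetric tensors in \(E \otimes E\) for a basic module \(E\).
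\end{lemma}
\begin{proof}
First, \(\mathfrak{m}^\eta \otimes \mathbb{Q}\) is irreducible (cf.\ \cite{abs}). Indeed, its roots are congruent modulo \(\ZZ \widetilde{\Phi} \cap \mathbb{R} \Sigma = \ZZ \Sigma\). So its weights for \(H\) have multiplicity one and lie in one coset of the root lattice, while every irreducible summand contains the minimal dominant weight of this coset.

The root \(\beta\) giving the highest weight satisfies
\[
\sum_i \bigl( \langle \beta, a_i^\vee \rangle + \langle \beta, b_i^\vee \rangle \bigr) = \langle \beta, \lambda \rangle \leq 2.
\]
The adjoint module of a factor has a multiple weight and is excluded. This proves the claim over \(\mathbb{Q}\).

It remains to see that \(\mathfrak{m}^\eta\) and the corresponding module from the list are both generated over \(\ZZ\) by their highest vectors. This is clear if the weights form one orbit of the Weyl group. For symmetric tensors there is one more orbit. It contains \(\beta - a\), where \(a\) is the simple root of \(\Sigma\) with \(\langle \beta, a^\vee \rangle = 2\). Since \(\beta + a\) is not a root, \([e_{-a}, e_\beta] = \pm e_{\beta - a}\) in a Chevalley basis. Likewise \(e_{-a}\) sends \(e_1 \otimes e_1\) to \(\pm (e_1 \otimes e_2 + e_2 \otimes e_1)\).
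\end{proof}

\section{Orbits of the Levi subgroup}

Let \(\Yreg \subseteq Y^*\) be the open subscheme where the \(2r\) elements \(t_i^{\pm 1}\) have invertible pairwise differences. All its geometric fibers are non-empty.

\begin{lemma} \label{smooth}
The conjugation morphism \(L \times \Yreg \to U^*\) is smooth.
\end{lemma}
\begin{proof}
Both schemes are smooth over \(\ZZ\). By equivariance it suffices to show that the differential is onto at every geometric point \((1, u)\). After translation by \(u^{-1}\) its image is \(\mathrm{Lie}(Y) + (\Ad u - 1)\, \mathrm{Lie}(L)\). The first summand is the part of \(\mathrm{Lie}(U)\) fixed by \(S\). So we need that \(u - 1\) maps the degree zero part of each module from lemma \ref{modules} onto its part of positive degree.

Let \(u\) act on the basic modules \(E\), \(E'\) by \([x, y, z]\), \([x', y', z']\), with parameters \(t\), \(t'\). In \(E\) we have \((u - 1) e_2 = x e_1\), and \(x \neq 0\) because \(xz = \bar{y} (1 + t)\) and \(t \neq -1\). In \(E \otimes E'\) the images of \(e_1 \otimes e'_3\), \(e_3 \otimes e'_1\), \(e_2 \otimes e'_2\) in the basis \(e_1 \otimes e'_2\), \(e_2 \otimes e'_1\), \(e_1 \otimes e'_1\) have the determinant
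\[
\begin{vmatrix} z' & 0 & y' \\ 0 & z & y \\ x & x' & x x' \end{vmatrix}
= \bar{y} \bar{y}' - y y'
= \bar{y} \bar{y}' (1 - t t') \neq 0.
\]
For symmetric tensors the images of \(e_1 \otimes e_3 + e_3 \otimes e_1\), \(e_2 \otimes e_2\) in the basis \(e_1 \otimes e_2 + e_2 \otimes e_1\), \(e_1 \otimes e_1\) have the determinant
\[
\begin{vmatrix} z & 2y \\ x & x^2 \end{vmatrix}
= x \bar{y} (1 - t) \neq 0.
\qedhere
\]
\end{proof}

In particular, the conjugates of \(Y^*\) are dense in every geometric fiber of \(U^*\). Since \(U^*\) is smooth over \(\ZZ\), we obtain the following \textit{density principle}. Let \(L\) act on \(U^* \times \mathbb{A}^m\) through the first factor, and let \(\Omega\) be a stable open subscheme. If two equivariant morphisms from \(\Omega\) to an affine scheme with an action of \(L\) agree over \(Y^*\), then they are equal.

For a monic polynomial \(\chi\) we denote by \(\Nm\) the norm of the algebra of polynomials modulo \(\chi\), so that \(\Nm(s - X) = \chi(s)\).

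\begin{lemma} \label{char-pol}
There is a unique monic polynomial \(\chi_u(X)\) of degree \(2r\) with coefficients in \(\ZZ[U^*]\) such that
\[
N(u_{p, q}) = N(u) \Nm\bigl( p^2 + q (1 - X) \bigr).
\]
Its coefficients are \(L\)-invariant, \(\chi_u(X) = X^{2r} \chi_u(1 / X)\), and on \(Y^*\)
\[
\chi_u(X) = \prod_i (X - t_i)(X - t_i^{-1}).
\]
\end{lemma}
\begin{proof}
By lemma \ref{norm} the polynomial \(N(u_{p, q}) / N(u)\) in \(p\), \(q\) has invariant coefficients. By \eqref{pencil} its restriction to \(Y^*\) is
\[
\prod_i \bigl( p^2 + q (1 - t_i) \bigr) \bigl( p^2 + q (1 - t_i^{-1}) \bigr).
\]
By the density principle it is a form of degree \(2r\) in \(p^2\) and \(q\), with coefficient \(1\) at \(p^{4r}\). So it equals \(q^{2r} \chi_u(1 + p^2 / q)\) for a unique monic \(\chi_u\) of degree \(2r\), which is the required identity. The symmetry of \(\chi_u\) holds on \(Y^*\) and hence everywhere.
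\end{proof}

We say that \(\chi_u\) is \textit{separable} if its discriminant is invertible. Density is not enough to control special Weyl elements, and for them we need the next result.

\begin{theorem} \label{reduction}
Let \(k\) be an algebraically closed field of any characteristic. Then every non-empty closed \(L(k)\)-stable subset of \(U^*(k)\) meets \(Y^*(k)\). Moreover, the image of \(L \times \Yreg \to U^*\) is precisely the locus where \(\chi_u\) is separable.
\end{theorem}
\begin{proof}
Let \(F\) be such a subset, and let \(\pi \colon U^*_k \to \Spec k[U^*]^L\) be the quotient morphism of the affine variety \(U^*_k\). Every point of \(Y^*(k)\) with all \(x_i \neq 0\) is conjugate under \(\widetilde{T}(k)\) to a point in the image of \(j\), since the roots \(a_i\), \(b_i\) are linearly independent. So \(\pi \circ j\) is dominant by lemma \ref{smooth}. It is also finite, because \(t_i^{\pm 1}\) are roots of a monic polynomial with invariant coefficients. Hence it is surjective, and there is \(u \in Y^*(k)\) with \(\pi(u) \in \pi(F)\). Invariants of a reductive group separate disjoint closed stable subsets \cite[appendix 1.C]{git}. Thus the closure of the orbit of \(u\) meets \(F\).

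Suppose that \(u \notin F\). In this situation Kempf's theorem \cite[theorem 3.4, corollary 3.5]{kempf} gives a parabolic subgroup \(P \leq L_k\) containing the stabilizer of \(u\) in \(L(k)\), such that every maximal torus of \(P\) has a cocharacter \(\nu\) with \(\lim_{s \to 0} \up{\nu(s)}{u} \in F\). As \(S\) fixes \(u\), we can choose this maximal torus to contain \(S\). The limit is then fixed by \(S\), so it lies in \(F \cap Y^*(k)\).

The image of \(L \times \Yreg\) is open by lemma \ref{smooth}, it is \(L\)-stable, and \(\chi_u\) is separable on it. Conversely, let \(u \in U^*(k)\) have separable \(\chi_u\). The closure of its orbit contains some \(u' \in Y^*(k)\). Since \(\chi_{u'} = \chi_u\), we have \(u' \in \Yreg(k)\). So the open image meets the orbit of \(u\) and therefore contains \(u\).
\end{proof}

\section{Ultrashort Weyl elements}

Let now \(G\) be any isotropic reductive group scheme of relative type \(\mathsf{BC}_\ell\) over \(K\), and let \(u \in U^*(K)\). We check that \(\chi_u\) does not depend on a local splitting. Consider the character
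\[
\prod_{\beta \in \Phi} \det(\Ad|_{\mathfrak{g}_\beta})^{\langle \beta, \lambda \rangle}
\]
of \(L\), where \(\mathfrak{g}_\beta\) are the weight spaces of \(T\) in the Lie algebra of \(G\). In the split model it restricts to \(\sum_{\beta \in \widetilde{\Phi}} \langle \beta, \lambda \rangle \beta\) on \(\widetilde{T}\). This is a positive rational multiple of \(\varpi\), since \(\widetilde{\Phi}\) is irreducible. The character group of \(L\) has no torsion, so \(\varpi\) is independent of the splitting. Now \(\chi_u\) is determined by the identity
\begin{equation} \label{intrinsic}
\Nm\bigl( 1 + q (1 - X) \bigr) = \varpi\bigl( \mu(u_{1, q})\, \mu(u)^{-1} \bigr)
\quad \text{modulo } q^{2r + 1}.
\end{equation}
Therefore it descends to a polynomial \(\chi_u \in K[X]\).

Put \(A_u = K[X] / (\chi_u)\), and let \(\mathbb{GL}_1(A_u)\) be the group scheme of its units. By lemma \ref{char-pol} the element \(X\) is a unit, and \(X \mapsto X^{-1}\) defines an involution \(f \mapsto \bar{f}\) of \(A_u\). By lemmas \ref{norm} and \ref{char-pol} the element \(u_{p, q}\) lies in \(U^*\) if and only if \(p^2 + q (1 - X)\) is a unit.

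\begin{theorem} \label{squares}
Let \(G\) be an isotropic reductive group scheme over \(K\), let \(\alpha\) be an ultrashort root, and let \(w = u g_2 g_3\) be an \(\alpha\)-Weyl element. There is a unique homomorphism of group schemes \(\varphi_u \colon \mathbb{GL}_1(A_u) \to L\) such that
\begin{equation} \label{phi}
\varphi_u\bigl( p^2 + q (1 - X) \bigr) = \mu(u_{p, q})^{-1} w
\end{equation}
for all \(p\), \(q\) in any \(K\)-algebra for which the argument is a unit. It has the following properties.
\begin{enumerate}
\item Its restriction to scalars is \((2\alpha)^\vee\), and
\[
w^2 = \varphi_u(X),
\qquad
\up{w}{\varphi_u(f)} = \varphi_u(\bar{f})^{-1}.
\]
\item If \(u \in U_{2\alpha}(K)\), then \(\chi_u = (X + 1)^{2r}\) and \(\varphi_u(f) = (2\alpha)^\vee(f(-1))\).
\item If \(\chi_u\) is separable, then fppf locally there are a splitting of \(G\) and units \(t_1, \ldots, t_r\) such that
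\begin{equation} \label{diagonal}
\chi_u = \prod_i (X - t_i)(X - t_i^{-1}),
\qquad
\varphi_u(f) = \prod_i a_i^\vee\bigl( f(t_i) \bigr)\, b_i^\vee\bigl( f(t_i^{-1}) \bigr).
\end{equation}
In particular, \(w^2 = \prod_i a_i^\vee(t_i)\, b_i^\vee(t_i^{-1})\) acts on the root subgroup of \(\beta \in \widetilde{\Phi}\) by the scalar \(\prod_i t_i^{\langle \beta, a_i^\vee - b_i^\vee \rangle}\).
\item If \(K\) is an algebraically closed field and \(u\) is arbitrary, then the semisimple part of \(w^2\) is conjugate in \(L(K)\) to \(\prod_i a_i^\vee(t_i)\, b_i^\vee(t_i^{-1})\) for some factorization \(\chi_u = \prod_i (X - t_i)(X - t_i^{-1})\). Every tuple \((t_i) \in (K^*)^r\) occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
Each element of \(A_u\) is the class of a unique monic polynomial of degree \(2r\). So fppf locally each unit is a product of \(2r\) units of the form \(p^2 + 1 - X\). This proves uniqueness. By descent it remains to construct \(\varphi_u\) when \(G\) is the split model and \(u\) is the universal point over \(R = \ZZ[U^*]\).

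For \(u \in Y^*\) let \(\delta_u(f)\) be the product of coroots in \eqref{diagonal}. This is a homomorphism. By \eqref{pencil} and \eqref{sl3} it satisfies \eqref{phi}. It also has the properties in the first item, since \(\lambda = \sum_i (a_i^\vee + b_i^\vee)\) and \(w\) interchanges \(a_i^\vee\) with \(-b_i^\vee\). We extend \(\delta_u\) to all \(u\) in two steps.

The element \(\mu(u_{p, 1})^{-1} \mu(u)\) is a point of \(L\) over \(R[p, \chi_u(1 + p^2)^{-1}]\). It is fixed by \(p \mapsto -p\) because of \eqref{mu} and \(u_{-p, 1} = u_{p, 1} \cdot (-1)\). As \(R\) has no \(2\)-torsion, it equals \(\psi_u(1 + p^2)\) for a unique
\[
\psi_u(s) \in L\bigl( R[s, \chi_u(s)^{-1}] \bigr).
\]
The morphism \((u, s) \mapsto \psi_u(s)\) is \(L\)-equivariant, and \(\psi_u(s) = \delta_u(s - X)\) over \(Y^*\). By the density principle \(\psi_u(s)\) commutes with \(\psi_u(s')\).

It follows that the point \(\psi_u(s_1) \cdots \psi_u(s_{2r})\) over \(R[s_1, \ldots, s_{2r}][D^{-1}]\), where \(D = \prod_m \chi_u(s_m)\), is invariant under permutations of the variables. So it is defined over the subring generated by \(R\), the elementary symmetric polynomials, and \(D^{-1}\). Up to signs and summands from \(R\), these polynomials are the coordinates of \(f = \prod_m (s_m - X) \in A_u\), and \(D = \Nm(f)\). Hence the subring is the coordinate ring of \(\mathbb{GL}_1(A_u)\).

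We have obtained an equivariant morphism \((u, f) \mapsto \varphi_u(f)\) equal to \(\delta_u(f)\) over \(Y^*\). By the density principle it is multiplicative in \(f\), and it satisfies \eqref{phi} and the first item.

If \(u \in Z(K)\), then \(u_{p, q} = u^{p^2 + 2q}\). When \(p^2 + 2q\) is invertible, this is locally the conjugate of \(u\) by \(\lambda(k)\) with \(k^2 = p^2 + 2q\). Therefore
\[
\mu(u_{p, q})\, w^{-1} = \mu(u_{p, q})^{-1} w = \lambda(p^2 + 2q).
\]
Since \(\langle \varpi, \lambda \rangle = 2r\), the second item follows from \eqref{intrinsic} and the uniqueness of \(\varphi_u\).

Let \(\chi_u\) be separable, and split \(G\) locally. By lemma \ref{smooth} and theorem \ref{reduction} the point \(u\) lifts to \(L \times \Yreg\) \'etale locally. We compose the splitting with conjugation by the resulting element of \(L\). Then \(u \in \Yreg\) and \(\varphi_u = \delta_u\), which is the third item.

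Finally, let \(K\) be an algebraically closed field. By theorem \ref{reduction} the closure of the orbit of \(u\) contains some \(u' \in Y^*(K)\). Then \(\chi_{u'} = \chi_u\), and the semisimple element \(\mu(u')^2 = \delta_{u'}(X)\) lies in the closure of the conjugacy class of \(w^2\) in \(L\). The only semisimple class in this closure is the class of the semisimple part of \(w^2\) \cite[\S 3.4]{steinberg}. All tuples are attained on the section \(j\).
\end{proof}

The equality \(w^2 = \varphi_u(X)\) is the case \(p = q = -1\) of \eqref{phi}, so its force lies in the fact that \(\varphi_u\) is a homomorphism on \(A_u^*\). For instance, over any ring \(w^{2m} = 1\) as soon as \(\chi_u\) divides \(X^m - 1\). Next we find out when \(w^2\) takes the value \(\alpha^\vee(-1) = 1\) predicted by \eqref{old}.

\begin{theorem} \label{criterion}
Let \(G\) be an isotropic reductive group scheme over \(K\), let \(\alpha\) be an ultrashort root, and let \(w = u g_2 g_3\) be an \(\alpha\)-Weyl element. If the Tits index is \(\Tits{A}{2}{3d - 1}{1}{(d)}\) or \(\Tits{E}{2}{6}{1}{29}\), then assume that the fundamental group of \(G\) has order prime to \(3\). Then
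\[
w^2 = \alpha^\vee(-1)
\quad \Longleftrightarrow \quad
u^{-1} = u \cdot (-1).
\]
For all other Tits indices these conditions already hold if \(w^2\) lies in the center of the group scheme \(G\).
\end{theorem}
\begin{proof}
The last claim follows from the first one applied to the adjoint group. The first claim says that two closed subschemes of \(U^*\) coincide, so we can assume that \(G\) is the split model over \(\ZZ\). Let \(I\) and \(J\) be the ideals of \(R = \ZZ[U^*]\) defined by \(\tau(u) = 1\) and by \(\mu(u)^2 = 1\). By \eqref{mu} we have \(J \subseteq I\).

Suppose that \(I \neq J\). Both ideals are \(L\)-stable and \(L\) is flat, so the support of \(I / J\) is a non-empty closed \(L\)-stable subset. By theorem \ref{reduction} it contains a geometric point \(u_0 \in Y^*(k)\). The ideal \(J\) is proper at \(u_0\), that is, \(\mu(u_0)^2 = 1\). By lemma \ref{embedding} and \eqref{sl3} all \(t_i\) equal \(1\) at \(u_0\), and so \(\tau(u_0) = 1\). We get a contradiction by proving that \(I = J\) near \(u_0\).

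Consider the morphism
\[
C(u, \sigma) = \mu(u)^{-1} \mu(u \sigma) \in L
\]
on the open subscheme of \(U^* \times Z\) where \(N(u \sigma)\) is invertible. Since \(u\, \tau(u)^{-1} = (u \cdot (-1))^{-1}\), it satisfies
\[
C(u, 1) = 1,
\qquad
C(u, \tau(u)^{-1}) = \mu(u)^{-2}.
\]
We claim that the differential of \(C(u_0, {-})\) at \(1\) is injective.

Write \(u_0 = v' \mu(u_0) v\), where \(v\), \(v'\) are images of lower unitriangular elements of \(H(k)\). Then \(u_0 \sigma = v' \mu(u_0)\, \up{v}{\sigma}\, v\). So the differential sends \(\zeta \in \mathrm{Lie}(Z)\) to the degree zero component of \(\Ad(v) \zeta\). This map commutes with \(S\), and we check injectivity on each weight space. If \(u_0\) acts on a basic module by \([x, y, z]\), then comparison of the first rows shows that \(v\) has the entry \(1 / y\) at the position \((3, 1)\).

The part of \(\mathrm{Lie}(Z)\) fixed by \(S\) is spanned by the matrix units \(E_{13}\) of the \(r\) factors. The diagonal of \(v E_{13} v^{-1}\) has the last entry \(1 / y \neq 0\), and the differential of \(\iota\) is injective by lemma \ref{embedding}. For a non-zero weight, lemma \ref{modules} shows that the degree two part of \(\mathfrak{m}^\eta\) is zero or is spanned by \(e_1 \otimes e'_1\) in a submodule of \(E \otimes E'\), where possibly \(E = E'\). The image of this vector under \(v\) has the coefficient \(1 / y' \neq 0\) at \(e_1 \otimes e'_3\). The claim is proved.

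Let \(\sigma_1, \ldots, \sigma_m\) be linear coordinates on \(Z\). By the claim there are \(f_1, \ldots, f_m\) in the augmentation ideal of \(\ZZ[L]\) such that the Jacobian matrix of the functions \(f_i \circ C\) with respect to these coordinates is invertible at \((u_0, 1)\). As \(C(u, 1) = 1\), we can write \(f_i \circ C = \sum_h f_{ih} \sigma_h\) with regular functions \(f_{ih}\), and \((f_{ih}(u_0, 1))\) is this Jacobian matrix. Substituting \(\sigma = \tau(u)^{-1}\), we get
\[
f_i\bigl( \mu(u)^{-2} \bigr) = -\sum_h f_{ih}\bigl( u, \tau(u)^{-1} \bigr)\, \sigma_h(\tau(u))
\]
in \(R\). The left hand sides lie in \(J\), the elements \(\sigma_h(\tau(u))\) generate \(I\), and the matrix of coefficients is invertible at \(u_0\) because \(\tau(u_0) = 1\). Hence \(I = J\) near \(u_0\).
\end{proof}

None of the exceptions in theorem \ref{criterion} can be removed. In each of them the kernel of \(\iota\) over \(\mathbb{C}\) contains a non-trivial tuple \((t_i)\) of cube roots of unity. Its image \(u\) under \(j\) has \(\mu(u)^2 = 1\) by \eqref{sl3}, but \(\tau(u) \neq 1\).

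Separability cannot be omitted from the third item of theorem \ref{squares}, because \(w^2\) need not be semisimple. In \(\mathrm{SL}_4(\mathbb{Q})\) with the index \(\Tits{A}{2}{3}{1}{(1)}\) we have
\[
u = \begin{pmatrix} 1 & 1 & 0 & 1 \\ 0 & 1 & 0 & 0 \\ 0 & 0 & 1 & 1 \\ 0 & 0 & 0 & 1 \end{pmatrix},
\qquad
\mu(u)^2 = \begin{pmatrix} -1 & 0 & 0 & 0 \\ 0 & 1 & 0 & 0 \\ 0 & -2 & 1 & 0 \\ 0 & 0 & 0 & -1 \end{pmatrix}.
\]
Still, by the density principle, equivariant identities read off from the diagonal form hold for all Weyl elements over all rings. For example, for \(\Tits{E}{}{8}{1}{133}\) we have \(\chi_u = X^2 - \theta X + 1\) with \(\theta \in K\), and \(\mathfrak{m}\) contains \(27\) copies of each basic module. So the characteristic polynomial of \(w^2\) on the module \(\mathfrak{g}_\alpha\) of rank \(56\) is always
\[
(X^2 - \theta X + 1)^{27} \bigl( X^2 - (\theta^3 - 3\theta) X + 1 \bigr).
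\]

\section{Abstract root graded groups} \label{sec-abstract}

In this section \(G\) is an abstract \(\Phi\)-graded group, and \(\Phi\) is irreducible of rank at least \(2\). If \(w = g_1 g_2 g_3\) is an \(\alpha\)-Weyl element, then so is \(w^{-1}\), and \(w = \up{w}{g_3}\, g_1 g_2\) is a \((-\alpha)\)-Weyl element. The next two lemmas are essentially known, see \cite[proposition 5.20]{loos-neher} and \cite{wiedemann}. We prove them in the form that we need.

\begin{lemma} \label{unique}
A Weyl element \(w = g_1 g_2 g_3\) is determined by \(g_2\). Consequently, if \(h\) normalizes all root subgroups and inverts \(g_1\) or \(g_2\), then
\[
w^2 = \up{w}{h}\, h^{-1}.
\]
\end{lemma}
\begin{proof}
We can assume that the root \(\alpha\) of \(w\) is indivisible. Include it in a basis of \(\Phi\), and let \(\beta\) be an adjacent simple root. Suppose that \(g \in U_\alpha\) normalizes \(U_\beta\). Then it centralizes \(U_\beta\), by the commutator relations and the injectivity of the product map. It also centralizes \(U_{-\beta}\), so it commutes with a \(\beta\)-Weyl element. Thus \(g \in U_\alpha \cap U_{s_\beta(\alpha)} = 1\).

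If \(w'\) is an \(\alpha\)-Weyl element with the same middle factor, then \(w' w^{-1} = g g'\) with \(g \in U_\alpha\) and \(g' \in U_{-\alpha}\). This product normalizes all root subgroups, and \(g'\) centralizes \(U_\beta\). Hence \(g = 1\). The same argument for \(-\alpha\), \(-\beta\) now gives \(g' = 1\).

For the second claim, \(\up{h}{w}\) and \(w^{-1}\) have the same middle factor as Weyl elements of \(-\alpha\) or of \(\alpha\). So \(\up{h}{w} = w^{-1}\) and \(w^2 = w h w^{-1} h^{-1}\).
\end{proof}

\begin{lemma} \label{inversion}
Let \(\gamma\) be a long root and \(w\) be a \(\gamma\)-Weyl element. Then \(w^2\) centralizes \(U_\beta\) if \(\beta \perp \gamma\), and it inverts every element of \(U_\beta\) if \(\langle \beta, \gamma^\vee \rangle = \pm 1\) and \(\beta\) is not ultrashort.
\end{lemma}
\begin{proof}
In the first case \(U_\beta\) commutes with \(U_{\pm \gamma}\). In the second case we can assume that \(\langle \beta, \gamma^\vee \rangle = 1\). Let \(P_k\) be generated by the subgroups \(U_{i\beta + j\gamma}\) with integers \(i \geq k\) and \(j\). Then \(P_1 / P_2 = U_\beta \times U_{\beta - \gamma}\). The group \(U_\gamma\) acts trivially on the first factor and on the quotient by it, and \(U_{-\gamma}\) does the same for the second factor.

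Write \(w = g_1 g_2 g_3 = g_0 g_1 g_2\) with \(g_0 \in U_{-\gamma}\), and take \(m \in U_\beta\). Modulo \(P_2\) we have \(\up{g_2}{m} = m m'\) and \(\up{g_1}{m'} = m'' m'\) for some \(m' \in U_{\beta - \gamma}\) and \(m'' \in U_\beta\). Since \(\up{w}{m} = m m'' m'\) lies in \(U_{\beta - \gamma}\), we get \(m'' = m^{-1}\) and \(\up{w}{m} = m'\). The element \(\up{w}{m'} = \up{g_0}{(m^{-1} m')}\) lies in \(U_\beta\) and has the first component \(m^{-1}\). So \(\up{w^2}{m} = m^{-1}\).
\end{proof}

Call a root \textit{axial} if \(\Phi\) has type \(\mathsf{C}_\ell\) or \(\mathsf{BC}_\ell\), including \(\mathsf{B}_2 = \mathsf{C}_2\), and this root is \(\pm \e_i\) or \(\pm 2 \e_i\). A grading of one of these types is \textit{non-degenerate} if \([v, U_{\e_2 - \e_1}] \subseteq U_{2 \e_2}\) implies \(v = 1\), where \(v \in U_{2 \e_1}\) in type \(\mathsf{C}_\ell\) and \(v \in U_{\e_1}\) in type \(\mathsf{BC}_\ell\).

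\begin{theorem} \label{abstract}
Let \(G\) be a \(\Phi\)-graded group, where \(\Phi\) is irreducible of rank at least \(2\). The axial root subgroups have canonical automorphisms \(x \mapsto x^\dagger\) of order at most \(2\) with the following property. If \(\alpha\) is not ultrashort, \(w\) is an \(\alpha\)-Weyl element, and \(x \in U_\beta\), then
\[
\up{w^2}{x} =
\begin{cases}
x, & \beta \text{ is not axial and } \langle \beta, \alpha^\vee \rangle \text{ is even}, \\
x^{-1}, & \beta \text{ is not axial and } \langle \beta, \alpha^\vee \rangle \text{ is odd}, \\
x, & \beta \text{ is axial and } \beta \perp \alpha, \\
x^\dagger, & \beta \text{ is axial and } \beta \not\perp \alpha.
\end{cases}
\]
For a non-degenerate grading we have in addition:
\begin{enumerate}
\item \(x^\dagger = x\) on long root subgroups;
\item if \(\alpha\) is ultrashort and \(w = u g_2 g_3\) is an \(\alpha\)-Weyl element, then \(w^2\) centralizes all root subgroups if and only if \(u^{-1} = u^\dagger\).
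\end{enumerate}
\end{theorem}
\begin{proof}
First let the rank be \(2\). If \(\alpha\) is not axial, then there is a long root \(\gamma\) with \(\langle \alpha, \gamma^\vee \rangle = 1\). Let \(h\) be the square of any \(\gamma\)-Weyl element. By lemmas \ref{inversion} and \ref{unique},
\begin{equation} \label{trick}
w^2 = h' h^{-1},
\end{equation}
where \(h' = \up{w}{h}\) is the square of a Weyl element of the long root \(\gamma' = s_\alpha(\gamma)\). Note that \(\gamma'^\vee = \gamma^\vee - \alpha^\vee\).

In types \(\mathsf{A}_2\) and \(\mathsf{G}_2\) lemma \ref{inversion} gives the formula for long \(\alpha\) and \(\beta \neq \pm \alpha\). Then \eqref{trick} gives it for long \(\alpha\) and \(\beta = \pm \alpha\), and after that for short \(\alpha\).

In types \(\mathsf{C}_2\) and \(\mathsf{BC}_2\) let \(\alpha\) be non-axial, so that \(\gamma' \perp \gamma\). Both \(h\) and \(h'\) invert the non-axial root subgroups. Hence \(w^2\) centralizes them, as required. For axial \(\beta\) choose \(\gamma\) proportional to \(\beta\). Then \(h'\) centralizes \(U_\beta\), and \(w^2\) acts on \(U_\beta\) as \(h^{-1}\). But \(w\) and \(h\) were chosen independently. So the squares of all \(\gamma\)-Weyl elements induce one and the same automorphism \(\dagger\) of \(U_\beta\). It is its own inverse, since \(h^{-1}\) is such a square too. Together with lemma \ref{inversion} this settles both non-axial and long \(\alpha\).

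In higher rank consider a plane spanned by roots and containing \(\alpha\), \(\beta\). If \(\alpha\) and \(\beta\) are proportional, then choose it so that its root system \(\Phi'\) is irreducible. If \(\Phi'\) is reducible, then \(\alpha \perp \beta\) and \(U_\beta\) commutes with \(U_{\pm \alpha}\). Otherwise we apply the rank \(2\) case. The automorphism \(\dagger\) does not depend on the plane, as it is induced by the square of a Weyl element of a long root proportional to \(\beta\). If \(\beta\) is axial in \(\Phi\), then it is axial in \(\Phi'\). If it is axial only in \(\Phi'\), then it is a long root lying in a subsystem \(\mathsf{A}_2\), and \(\dagger\) is trivial by the case of \(\mathsf{A}_2\). The formula is proved.

Now let the grading be non-degenerate, and let \(h\) be the square of a \(2\e_1\)-Weyl element. Put \(V_i = U_{\e_i}\) in type \(\mathsf{BC}_\ell\) and \(V_i = U_{2\e_i}\) in type \(\mathsf{C}_\ell\). The root subgroups of the roots proportional to \(\e_1\) act unitriangularly on the abelian group
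\[
P = \langle U_{\e_2 - \e_1}, V_2, U_{\e_2 + \e_1} \rangle / U_{2\e_2}
= U_{\e_2 - \e_1} \oplus V_2 / U_{2\e_2} \oplus U_{\e_2 + \e_1},
\]
and \(h\) acts by \(\diag(-1, 1, -1)\). For \(v \in V_1\) and \(m \in U_{\e_2 - \e_1}\) write \(\up{v}{m} = (m, f_v(m), q_v(m))\) in \(P\). By non-degeneracy \(v\) is determined by the maps \(f_v\) and \(q_v\). Since \(v^\dagger = \up{h}{v}\), we have
\[
f_{v^\dagger} = -f_v = f_{v^{-1}},
\qquad
q_{v^\dagger} = q_v.
\]
If \(v \in U_{2\e_1}\), then \(f_v = 0\) and therefore \(v^\dagger = v\). The other long root subgroups are conjugate to this one by products of Weyl elements.

For the last claim we can assume that \(\alpha = \e_1\). If \(u^\dagger = u^{-1}\), then \(w^2 = \up{w}{h}\, h^{-1}\) by lemma \ref{unique}. Here \(h\) and \(\up{w}{h}\) are squares of \(2\e_1\)-Weyl elements, so they act in the same way on all root subgroups, and \(w^2\) acts trivially. Conversely, \(w \in U_{-\alpha} u U_{-\alpha}\) implies that \(\up{w}{m} = q_u(m)\) for \(m \in U_{\e_2 - \e_1}\). Similarly \(\up{w^{-1}}{m} = q_{u^{-1}}(m)\). If \(w^2\) centralizes \(U_{\e_2 - \e_1}\), then \(q_{u^{-1}} = q_u = q_{u^\dagger}\). Since also \(f_{u^{-1}} = f_{u^\dagger}\), we conclude that \(u^{-1} = u^\dagger\).
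\end{proof}

So for non-degenerate gradings, and for all gradings of the other types, \(w^2\) acts exactly as in \cite[theorem 6]{vor}, with \(x^\dagger\) in the role of \(x \cdot (-1)\). Without non-degeneracy \(\dagger\) can be non-trivial on long root subgroups. Take \(G = \mathrm{Sp}_{2\ell}(\ZZ) \ltimes \ZZ^{2\ell}\) and enlarge each \(U_{\pm 2\e_i}\) by the weight line of weight \(\pm \e_i\) in \(\ZZ^{2\ell}\). This is a \(\mathsf{C}_\ell\)-grading, and \(\dagger\) acts on the added lines by \(-1\). Such module summands also appear in the description of \(\mathsf{C}_\ell\)-graded groups for \(\ell \geq 3\) in \cite{wiedemann}.

\end{document}
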